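\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\def\dist{\mathrm{dist}}

\begin{document}

\title{\textbf{Tangential contact and a double logarithmic law\\ for nonlinear diffusion fronts sliding on a wall}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a tube with homogeneous Dirichlet conditions, the $p$-Laplacian equation with $p>2$ and the Porous Medium Equation with $m>1$ have a travelling wave in logarithmic time. Its free boundary has been conjectured to meet the wall tangentially. We prove this conjecture for both equations, in every dimension and for every smooth cross-section.

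We also find the exact behaviour at the contact points. The contact line is $C^1$, and at distance $d$ from the wall the angle between front and wall is asymptotic to
\[
\frac{K}{\ln\ln(1/d)},\qquad\text{with}\quad K=\frac{\pi\sqrt{p-1}}{p-2}\quad\text{and}\quad K=\frac{\pi}{m-1},\quad\text{respectively.}
\]
The law does not depend on the dimension, the domain or the speed. It holds for general solutions in smooth domains, at contact points where a one-sided sliding condition is satisfied.
\end{abstract}

\section{Introduction}

This paper describes how a diffusion front meets an absorbing wall. We consider nonnegative solutions to
\begin{equation}\label{eq:main}
\partial_tu=\Delta_pu^m\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $\Omega\subset\RR^{N+1}$, $N\ge1$, has smooth boundary, called the \emph{wall}. We treat the two slow diffusion models
\[
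\text{(P)}\quad p>2,\ m=1,\qquad\qquad\text{(M)}\quad p=2,\ m>1,
\]
and use throughout the constants
\begin{equation}\label{eq:const}
\gamma=m(p-1)-1,\qquad\kappa=\frac\gamma m,\qquad a=\frac{\gamma}{p-1},\qquad K=\frac{\pi}{a\sqrt{p-1}}.
\end{equation}

\paragraph{Travelling waves in tubes.} Let $\Omega=D\times\RR$, with $D\subset\RR^N$ bounded, and write $x=(z,y)$. Then \eqref{eq:main} has a solution
\begin{equation}\label{eq:wave}
u(z,y,t)=t^{-1/\gamma}\varphi(z,y-c_*\ln t),\qquad c_*>0.
\end{equation}
The profile $\varphi(z,\xi)$ is bounded, continuous and non-increasing in $\xi$, and $\{\varphi>0\}=\{\xi<S(z)\}$ for a bounded function $S$ on $D$. We call any solution with these properties a \emph{finite wave}. Finite waves were constructed by V\'azquez \cite{V04,V07} in case (M) and by Audrito and V\'azquez \cite{AV} in case (P). They govern the propagation of compactly supported solutions for large times (see also \cite{GG,AGQ}).

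\paragraph{The contact problem.} Section 7 of \cite{AV} closes with the problem of a free boundary sliding on a wall. On numerical and formal grounds, the authors conjecture that the graph of $S$ meets $\partial\Omega$ tangentially, and they ask for its behaviour at the contact points. They also record that the same question for (M), posed in \cite{V04}, is unsolved. Two-dimensional Dirichlet problems for (M) have since been studied formally and numerically by Bowen, King and Witelski \cite{BKW}. We claim no priority over formal predictions, but we know of no rigorous result on the contact angle.

We answer both questions for both equations. The contact is tangential, and the angle tends to zero like $K/\ln\ln(1/d)$. Hence the front is $C^1$ up to the wall, and at no contact point is it $C^{1,\alpha}$, or even $C^{1,\mathrm{Dini}}$.

\paragraph{Related results and methods.} Away from walls, the free boundary in case (M) has a well developed regularity theory \cite{CVW,CW,KKV}. Liu, Wang and Zhou \cite{LWZ} recently proved its smoothness under local cone monotonicity, using gradient estimates obtained by the maximum principle. Optimal regularity at the wall is known once the solution has filled the domain \cite{JRX}. These results do not cover contact points. Tangential touch is known for obstacle problems \cite{SU,In} and Bernoulli problems \cite{KKS}, where solutions are nondegenerate at the natural scale. Here the normal speed of the front tends to zero at the wall, and that nondegeneracy fails.

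Our main tool is a Bernstein type inequality for the direction of the gradient. It is an infinitesimal version of Caffarelli's sup-convolutions with variable radii \cite{Ca}, and its use to enlarge cones of monotonicity follows the strategy of \cite{Ca,CW}. We add a superlinear term, which substitutes for nondegeneracy, and we construct barriers that measure the exponentially small influence of the wall on the front. In case (M) we first pass to the dual equation, by the classical integration in time of Baiocchi and Duvaut.

\paragraph{Structure of the paper.} Section \ref{s:prel} collects known facts, and Section \ref{s:main} states the results. Section \ref{s:two} contains the Bernstein inequality and a Lipschitz estimate up to the wall. Tangential contact is proved in Section \ref{s:blow} and the sharp law in Section \ref{s:law}. Section \ref{s:comm} lists some open problems.

\section{Preliminaries}\label{s:prel}

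\paragraph{Front solutions.} The arguments are local and apply to the following class. Weak solutions are understood in the usual energy sense, locally up to the wall.

\begin{defn}
Let $B$ be a ball and $I$ a bounded open interval. A front solution is a bounded, continuous, nonnegative weak solution to \eqref{eq:main} in $(\overline\Omega\cap B)\times I$ which vanishes identically for $t$ near $\inf I$ and satisfies
\begin{equation}\label{eq:BC}
\partial_tu\ge-C_0u
\end{equation}
in the sense of distributions, for some $C_0\ge0$.
\end{defn}

By finite propagation and the B\'enilan--Crandall estimate $u_t\ge-u/(\gamma t)$, every solution to the Cauchy--Dirichlet problem with bounded data is a front solution around any point outside its initial support. A finite wave is a front solution in every ball.

The \emph{arrival time} is $T(x)=\inf\{t\in I:u(x,t)>0\}$, with $T(x)=\sup I$ if this set is empty. By \eqref{eq:BC}, $\{u>0\}=\{t>T(x)\}$. The \emph{free boundary} $\Gamma$ is the part of the graph of $T$ in $(\Omega\cap B)\times I$. A \emph{contact point} is a point of $\overline\Gamma$ in $(\partial\Omega\cap B)\times I$, and $\Gamma_0$ denotes the set of contact points.

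\paragraph{Known estimates.} In (R1)--(R3) the solutions are bounded and vanish on the wall. The estimates are local, and uniform for uniformly bounded solutions and uniformly smooth walls.
\begin{itemize}
\item[(R1)] In case (P), $\nabla u$ is H\"older continuous in $(x,t)$ up to the wall \cite{DB,L2}, and $u_t\in L^2_{loc}$. Where $\nabla u\ne0$ the equation is uniformly parabolic, so Schauder estimates apply, also at the wall.
\item[(R2)] In case (M), $u$ is H\"older continuous up to the wall and smooth where positive \cite{PV,Vbook}.
\item[(R3)] Weak solutions to $|\Delta_pU|\le C(1+|\nabla U|^p)$ satisfy $C^{1,\alpha}$ estimates up to the wall \cite{L1}. Nonnegative weak solutions to $|\Delta_pU|\le C(1+U^{p-1}+|\nabla U|^{p-1})$ satisfy the interior Harnack inequality $\sup U\le C'(1+\inf U)$, with $C'$ independent of the size of $U$ \cite{Se}.
\item[(R4)] If $k>1$ and $f\ge0$ is a continuous distributional solution to $f_t=(f^k)_{xx}$ in $\RR\times(-\infty,0)$, then $f^{k-1}$ is convex in $x$. This is the Aronson--B\'enilan estimate \cite{AB} with the initial time sent to $-\infty$. It holds for all nonnegative solutions; see \cite{DK} and \cite[Chapters 12--13]{Vbook}.
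\end{itemize}

\paragraph{Notation.} Let $d$ be a smooth positive function in $\Omega$ which equals the distance to the wall near the wall and satisfies $|\nabla d|\le1$. Put $\nu=\nabla d$. Near a contact point $P_*=(x_*,t_*)$ we use boundary normal coordinates $(x',d)$, $x'\in\RR^N$, orthonormal at $x_*$, and write $\nabla'=(\partial_{x'_1},\dots,\partial_{x'_N})$. There, distances are measured in the coordinates $(x',d,t)$. By $\BB_r(P)$ we denote a space-time ball intersected with $\overline\Omega\times\RR$. Finally,
\[
\vt(r)=\frac1{\ln\ln(1/r)}.
\]

\section{Transformed problem and main results}\label{s:main}

\paragraph{The dual problem.} Given a front solution, set
\[
w=u\quad\text{in case (P)},\qquad w(x,t)=\int_{\inf I}^tu^m(x,t')\,dt'\quad\text{in case (M)}.
\]
In case (M) we have $\Delta w=u$ and $w_t=u^m$, so $D^2w$ is locally bounded up to the wall. In both cases $\{w>0\}=\{u>0\}$, the gradient $\nabla w$ is H\"older continuous, and
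\begin{equation}\label{eq:dual}
w_t=(\Delta_pw)^m,\qquad w=0\ \text{ on }\partial\Omega,\qquad w_t\ge-C_0w.
\end{equation}
On $\GG=\{\nabla w\ne0\}$ the derivative $w_t$ is continuous, and $w$ is smooth off the wall. On this set we define
\[
G=|\nabla w|,\qquad n=\frac{\nabla w}G,\qquad V=\frac{w_t}G,\qquad\rho=\frac wG,\qquad v=V+M_0\rho,\quad M_0=C_0+1.
\]
Thus $n$ and $V$ are the normal and the speed of the level sets. Note that $\rho\le v$ and $|V|\le Cv$. We write $n_X=X\cdot n$ and $n'=\nabla'w/G$. Inequalities between these quantities are always understood on $\GG$. At wall points of $\GG$ we have $n=\nu$ and $V=\rho=0$.

We also introduce the diffusivity $\DD$ and an operator $\LL$:
\[
\DD=m|V|^{1-1/m}G^\kappa,\qquad A=\mathrm{Id}+(p-2)\,n\otimes n,\qquad\LL=\partial_t-mpV\,n\cdot\nabla-\DD\,A:D^2.
\]
Explicitly, $\DD=|\nabla u|^{p-2}$ in case (P) and $\DD=mu^{m-1}$ in case (M). The equation reads $\DD A:D^2w=mVG$.

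\paragraph{Main results.} Let $\beta$ be the angle between $\nu$ and the spatial normal to the free boundary which points into $\{u>0\}$.

\begin{thm}\label{t:wave}
Assume {\rm(P)} or {\rm(M)}. Let $D\subset\RR^N$ be a bounded smooth domain and let \eqref{eq:wave} be a finite wave in $D\times\RR$. Then $S\in C^1(D)\cap C(\overline D)$, and $S_0=S|_{\partial D}$ belongs to $C^1(\partial D)$. The free boundary meets the wall tangentially at every contact point. More precisely, let $\bar z$ be the point of $\partial D$ nearest to $z$ and $d=|z-\bar z|$. Then, uniformly as $d\to0$,
\[
\beta\sim\frac K{\ln\ln(1/d)},\qquad S(z)-S_0(\bar z)\sim\frac{\sqrt{1+|\nabla S_0(\bar z)|^2}}K\;d\,\ln\ln\frac1d.
\]
\end{thm}

For $N=1$ the square root equals $1$. The theorem follows from a local result. We say that $u$ \emph{slides} at a point $(x_*,t_*)$ if, in a neighbourhood of it,
\begin{equation}\label{eq:slide}
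\partial_tu\le E\cdot\nabla u+Cu
\end{equation}
in the sense of distributions. Here $E(x)$ is a smooth vector field, tangent to $\partial\Omega$, with $E(x_*)\ne0$.

\begin{thm}\label{t:local}
Assume {\rm(P)} or {\rm(M)}, and let $u$ be a front solution which slides at a contact point $P_*=(x_*,t_*)$. Near $P_*$ the following hold.

(i) $T$ extends continuously to the wall. Its trace $T_0$ is $C^1$ and $\nabla'T_0\ne0$.

(ii) The time sections of $\Gamma$ are $C^1$ hypersurfaces. Their normal is continuous on $\Gamma\cup\Gamma_0$ and equals $\nu$ on $\Gamma_0$.

(iii) As $x=(x',d)\to x_*$, the angle at $(x,T(x))$ and the arrival time satisfy
\[
\beta\sim\frac K{\ln\ln(1/d)},\qquad T_0(x')-T(x',d)\sim\frac{|\nabla'T_0(x_*)|}K\;d\,\ln\ln\frac1d.
\]
\end{thm}

Condition \eqref{eq:slide} is usually a consequence of a symmetry. Finite waves satisfy it with $E=-Ce_y$. By \eqref{eq:BC}, self-similar solutions in a half-space, such as the dipole of Hulshof and V\'azquez \cite{HV}, satisfy it at points $x\neq0$ with $E=-Cx$.

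The following heuristic explains the constant $K$; the proofs do not use it. Consider a planar front which slides with unit speed and small angle $\beta$, and let $\tau$ be the signed distance behind the contact point. Then $V\approx\beta$ and $\DD\approx a\beta d$, so $\LL\approx\partial_\tau-a\beta d\,(\partial_\tau^2+(p-1)\partial_d^2)$. This operator nearly annihilates $e^{-K\omega/(\pi\beta)}$, where $\omega=\arg(\tau+id/\sqrt{p-1})$. The wet wall $\omega=0$ therefore acts on the front $\omega=\pi$ with strength $e^{-K/\beta}$ at each scale $r$. The resulting equation $r\beta'(r)\approx e^{-K/\beta}$ gives $\beta\sim K\vt(r)$.

\section{Two preliminary results}\label{s:two}

\paragraph{I. A maximum principle for the direction of the gradient.}

\begin{lem}\label{l:bern}
Let $R>0$ and $Y$ be a function and a vector field of class $C^2$ in $(x,t)$. Let $k\in\RR$ and $\mu,M\ge0$ be constants. Suppose that
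\[
Q=G\,(R+Y\cdot n+kV+\mu G^\kappa-M\rho)
\]
has a local maximum, relative to earlier times, at a point of $\GG$ off the wall. Then, at this point,
\begin{equation}\label{eq:star}
0\le\LL R+n\cdot\LL Y+C\DD\,\frac{|\nabla R|^2+|\nabla Y|^2}R+\gamma MV-c_0\,\mu|V|^{1+1/m},
\end{equation}
where $C,c_0>0$ depend only on $N,p,m$.
\end{lem}

\paragraph{Proof.} The linearization of \eqref{eq:dual} is
\[
\LL_0=\partial_t-\DD A:D^2-\mathbf b\cdot\nabla,\qquad\mathbf b=(p-2)(mVn+2\DD\,\partial_nn),
\]
where $\partial_n=n\cdot\nabla$. It annihilates $w_t$ and $\nabla w$, and $\LL_0w=-\gamma w_t$ by homogeneity. From $w_{jl}=G\,\partial_ln_j+G_ln_j$ and the symmetry of $D^2w$ we obtain
\[
\nabla G=G\,\partial_nn+G_nn,\qquad A:D^2w=G\operatorname{div}n+(p-1)G_n.
\]
Hence $\DD A\nabla G=G\,(mVn+O(\DD|\nabla n|))$. For $H(x,t,\xi)=R|\xi|+Y\cdot\xi$,
\[
\LL_0[H(x,t,\nabla w)]=H_t-\DD A:D_x^2H-\mathbf b\cdot\nabla_xH-2\DD A_{il}H_{x_i\xi_j}w_{jl}-\DD A_{il}H_{\xi_j\xi_h}w_{ij}w_{lh}.
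\]
The last term is at most $-\DD RG|\nabla n|^2$. Since $H$ is homogeneous of degree one in $\xi$, the two terms before it add up to
\[
-mpV\,n\cdot\nabla_xH+O\big(\DD G|\nabla n|(|\nabla R|+|\nabla Y|)\big).
\]
By Young's inequality, $G^{-1}\LL_0[H]$ is bounded above by the first three terms of \eqref{eq:star}.

The case $R=1$, $Y=0$ gives $\LL_0G\le-\DD G|\nabla n|^2$. Since $|D^2w|^2=G^2|\nabla n|^2+|\nabla G|^2$ and $\DD|D^2w|\ge c|V|G$, we deduce
\[
\LL_0G^{1+\kappa}\le-c\,\DD G^{\kappa-1}|D^2w|^2\le-c_0G|V|^{1+1/m}.
\]
The lemma follows because $\LL_0Q\ge0$ at the maximum. $\Box$

\paragraph{Remarks.} In every application we will have $Q\le CG$. A positive supremum of $Q$ over a compact set is then attained in $\GG$, so no regularity of $\Gamma$ is needed.

The term $M\rho$ does not affect the geometric conclusions. Indeed, if $\mathcal X$ is a smooth space-time vector field and $\mathcal Xw\ge-Mw$ a.e., then $\{w>0\}$ is invariant under the forward flow of $\mathcal X$, however large $M$ is. We call this the \emph{flow property}.

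\paragraph{II. A Lipschitz estimate up to the wall.} The next lemma does not require \eqref{eq:slide}.

\begin{lem}\label{l:lip}
Let $u$ be a front solution and $X$ a smooth vector field tangent to $\partial\Omega$. Locally in $(\overline\Omega\cap B)\times I$,
\[
1-n_\nu+|n_X|+d^{3/2}\le Cv.
\]
\end{lem}

\paragraph{Proof.} Let $J=G\,(1-n_\nu+n_X+e^{-t}d^{3/2})$. This function vanishes on the wall.

\emph{Step 1: A rough bound.} We claim that locally $J\le CG^{-k_0}w$ for some $k_0\ge\kappa$. Let $g=G(P)$ and $r=cg^{k_1}$. For $k_1$ large and $c$ small, H\"older continuity gives $|\nabla w-\nabla w(P)|\le g/4$ in $\BB_{4r}(P)$.

If $d\ge r$ at $P$, then $w(P)\ge gr/2$ because $w\ge0$, and the claim follows. If $d<r$, then $w_\nu\ge g/4$ on the normal segment from the wall to $P$, so $w(P)\ge gd/4$. On this segment $|D^2w|\le Cg^{-k_2}$ for some $k_2$. This is clear in case (M). In case (P) it is the Schauder estimate, after rescaling $x$ by $r$ and $t$ by $r^2g^{2-p}\le r$. Thus $J(P)\le Cg^{-k_2}d$, and the claim follows again.

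\emph{Step 2: Maximum principle.} Let $0\le\zeta\le1$ belong to $C_c^\infty(B)$, and put
\[
\ve'=\ve e^{-\lambda t}\zeta^{8k_0/\kappa},\qquad\lambda=\gamma M_0+1,\qquad Q=\ve'J-Gv.
\]
Suppose that $Q$ has a positive maximum up to some fixed time in $I$. It is attained off the wall, at a point where $\rho\le v<\ve'J/G$. There $|V|\le C\ve$, and $G^{k_0}\le C\ve'$ by Step 1. Hence
\begin{equation}\label{eq:force}
\DD\le C\ve^{\kappa/k_0}\zeta^8.
\end{equation}
Apply \eqref{eq:star} with $R=\ve'(1+e^{-t}d^{3/2})$ and $Y=\ve'(X-\nu)$. Since $A:D^2d^{3/2}\ge cd^{-1/2}-C$, we get
\[
0\le-\lambda v+C\ve v+\gamma M_0v-\ve'\big(cd^{3/2}+c\DD d^{-1/2}-C\DD\zeta^{-2}\big).
\]
For small $\ve$ the first three terms have a negative sum. The last bracket is nonnegative, by \eqref{eq:force} and the inequality $d^{3/2}+\DD d^{-1/2}\ge\DD^{3/4}$. This contradiction shows that $Q\le0$. Applying this to $\pm X$ proves the lemma. $\Box$

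\medskip
Near the wall, the lemma gives
\begin{equation}\label{eq:lip}
|n'|+|V|\le Cv,\qquad1-n_\nu\le C\min\{v,v^2\}.
\end{equation}
For the quadratic bound, note that $1-n_\nu\le C|n'|^2$ if $n_\nu\ge0$, while $v\ge c$ otherwise.

By the flow property, $T$ is locally Lipschitz in $\Omega\cap B$ and uniformly Lipschitz in $x'$, and $T(x',d)-Cd$ is non-increasing in $d$. Therefore $T$ extends continuously to the wall, with a Lipschitz trace $T_0$ whose graph is $\Gamma_0$. Moreover $\nabla w=0$ on the \emph{dry wall} $\{d=0,\ t\le T_0\}$. We call $\{d=0,\ t\ge T_0\}$ the \emph{wet wall}.

From now on we work near a point of $\Gamma\cup\Gamma_0$ at which $u$ slides. Then $w$ also satisfies \eqref{eq:slide}. In case (M), this follows by integrating the inequality for $u^m$ from a slightly earlier time, at which $u$ vanishes locally. Thus
\begin{equation}\label{eq:slidew}
V\le n_E+C\rho.
\end{equation}
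Also $|w_t|\le Cw$ a.e. outside $\GG$. Hence the hypothesis of the flow property only has to be checked on $\GG$.

Finally, every neighbourhood of a point of $\Gamma$ contains points with arbitrarily small $\rho$. Otherwise $w_t\le Cw$ there, and $w$ could not become positive.

\section{Blow-up limits and tangential contact}\label{s:blow}

\paragraph{Compactness.} Let the centres $P_j=(x_j,t_j)$ be points of the dry wall, or else all equal to one point of $\Gamma$. A \emph{blow-up} is given by lengths $\ell_j$, speeds $\theta_j\le1$ and numbers $M_j\ge1$ such that
\begin{equation}\label{eq:blow}
M_j\ell_j/\theta_j\to0,\qquad V\le C(\theta_j+M_j\rho)\quad\text{in }\BB_{k_j\ell_j/\theta_j}(P_j),\quad\text{for some }k_j\to\infty.
\end{equation}
The functions
\[
U_j(x,t)=\theta_j^{-1/\gamma}\ell_j^{-1-1/\kappa}\,w(x_j+\ell_jx,\ t_j+\ell_jt/\theta_j)
\]
solve the equation in \eqref{eq:dual}. Their speed is $V/\theta_j$, their diffusivity is $\DD/(\theta_j\ell_j)$, and $|\nabla U_j|^\kappa=G^\kappa/(\theta_j^{1/m}\ell_j)$. We pass to subsequences without comment.

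\begin{lem}\label{l:comp}
The functions $U_j$, their gradients and their diffusivities converge locally uniformly, up to the wall, to a solution $U$, to $\nabla U$ and to $\DD_U$. Also $\partial_tU_j\to U_t$ locally uniformly on $\{\nabla U\ne0\}$, up to the wall, and the convergence is smooth at interior points of $\{\DD_U>0\}$.

If the centres are on the wall and $\theta_j\to0$, then $U=U(d,t)$ is nondecreasing in both variables and convex in $d$, and
\begin{equation}\label{eq:AB}
\DD_U\le a\,d\,U_t/U_d\qquad\text{where }U_d>0\text{ and }t\le0.
\end{equation}
\end{lem}

\paragraph{Proof.} \emph{Step 1: Bounds.} By Lemma \ref{l:lip} and \eqref{eq:slidew}, the field $e=\nu+CE$ satisfies $n_e\ge1-C\rho$ for a suitable $C$. Therefore
\begin{equation}\label{eq:cone}
|\partial_tU_j|\le C|\nabla U_j|+o(1)U_j,\qquad|\nabla U_j|\le e\cdot\nabla U_j+o(1)U_j.
\end{equation}
In particular $|\Delta_pU_j|\le C(|\nabla U_j|+U_j)^{1/m}$ at a.e. time, and hence at every time by the continuity of $\nabla U_j$.

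Suppose that $A_j=U_j(x_0,0)\to\infty$ at an interior point $x_0$. The functions $U_j(\cdot,0)/A_j$ satisfy the same elliptic inequality with constant $CA_j^{-\kappa}$. They are locally bounded: in the interior by Harnack's inequality, and near the wall by following the flow of $e$. By (R3) they converge in $C^1_{loc}$, up to the wall, to a nontrivial nonnegative $p$-harmonic function. This function and its gradient vanish at the origin, which contradicts the strong maximum principle or Hopf's lemma.

So $A_j$ is bounded, and the same argument bounds $U_j(\cdot,0)$ locally. The bound extends to $t<0$ by \eqref{eq:dual}, and to $t>0$ by \eqref{eq:cone} and the flow of $Ce-\partial_t$. Now (R3) gives $C^{1,\alpha}$ bounds in space, \eqref{eq:cone} bounds $\partial_tU_j$, and interpolation makes $\nabla U_j$ equicontinuous. The other convergence statements follow from (R1), or from (R2) applied to $\Delta U_j=(\partial_tU_j)^{1/m}$.

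\emph{Step 2: Slow limits.} If $\theta_j\to0$, then $\nabla'U_j\to0$ by \eqref{eq:lip}. Since $U_t\ge0$, the equation makes $U$ convex in $d$, hence nondecreasing in $d$. From $U_d(0,0)=0$ we get $U_d(0,t)=0$ for $t\le0$. So the extension of $U$ by zero is a solution in $\RR\times(-\infty,0)$.

Apply (R4) to $f=U_d$ in case (P) and to $f=U_{dd}$ in case (M). We find that $\DD_U$ is convex in $d$ and vanishes at $d=0$, for all $t\le0$. In case (P), $aU_t/U_d=\partial_d\DD_U\ge\DD_U/d$. In case (M), $f(\sigma d)\le\sigma^{1/(m-1)}f(d)$ for $0\le\sigma\le1$, so $U_d\le\frac{m-1}m\,d\,f$. Both inequalities give \eqref{eq:AB}. $\Box$

\paragraph{Extremal directions are attained.} A sequence of points of $\GG$ is \emph{admissible} for a blow-up if its rescaled positions are bounded and $M_j\rho=o(\theta_j)$ along it. Limits of such sequences are taken in the rescaled variables. Every sequence converging to a point of $\{\nabla U\ne0\}$ is admissible, since there $\rho=O(\ell_j)$.

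A priori, an extremal direction of $\nabla w$ could be lost in the set where $\nabla U=0$. The next lemma excludes this.

\begin{lem}\label{l:att}
Let $h_j=(R_j+Y_j\cdot n+k_jV)/\theta_j$, where $R_j\ge c\theta_j$ and $k_j$ are constants and the fields $Y_j(x)$ are bounded in $C^2$. Assume that
\begin{equation}\label{eq:att}
h_j+\ve_0\le Cv/\theta_j\qquad\text{for some }\ve_0>0.
\end{equation}
Assume also that $\limsup h_j\le0$ along all admissible sequences, and that $h_j\to0$ along one which converges to a point $\widehat P$.

Then every neighbourhood of $\widehat P$ contains a point off the wall at which $\nabla U\ne0$ and $U_t>0$, and which is the limit of a sequence with $h_j\to0$.
\end{lem}

\paragraph{Proof.} It suffices to find such a limit point with $\nabla U\ne0$. Indeed, \eqref{eq:att} then gives $U_t>0$, which excludes the wall. So we may assume $\nabla U(\widehat P)=0$.

Choose $M_j'$ with $M_j'/M_j\to\infty$ so slowly that $M_j'\ell_j/\theta_j\to0$, and that $M_j'\rho=o(\theta_j)$ along the given sequence. Fix $r\le1$, and let $\psi=r^2/2-|P-\widehat P|^2$ in the rescaled variables. Take $\mu$ large, then $\delta\le1$ with $\mu\delta^\kappa\le r^2/4$, and finally $\eta\le\ve_0/2$ small. Maximize
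\[
Q_j=G\Big(\theta_jh_j+\eta\theta_j\big(\psi+\mu|\nabla U_j|^\kappa\big)-M_j'\rho\Big)
\]
over $\{|P-\widehat P|\le r,\ |\nabla U_j|\le\delta\}$. The given sequence shows that the maximum is positive for large $j$.

At the maximum points $h_j\ge-\eta$. By \eqref{eq:att} and \eqref{eq:blow}, $M_j'\rho\le C\theta_j$ there. So these points are admissible and satisfy $c\theta_j\le V\le C\theta_j$, with $c,C$ independent of $\mu$ and $\eta$. In particular they are off the wall. For large $j$ they are not on the sphere $|P-\widehat P|=r$, where we would have $h_j\ge\eta r^2/4$.

If $|\nabla U_j|<\delta$ at the maximum, then $\DD\le C\theta_j\ell_j$, and \eqref{eq:star} multiplied by $\ell_j/\theta_j^2$ gives
\[
0\le C\eta-c\eta\mu+o(1).
\]
This is false for $\mu$ large. Hence $|\nabla U_j|=\delta$ and $h_j\ge-\eta$ at the maximum. Since $\delta$ does not depend on $\eta$, a diagonal sequence with $\eta\to0$ gives the required point. $\Box$

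\paragraph{The normal to the free boundary.} We can now prove tangential contact.

\begin{lem}\label{l:tang}
Let $u$ slide at $P_*\in\Gamma\cup\Gamma_0$. Then $n(P)$ has a limit $\mathbf n(P_*)$ as $P\to P_*$ and $\rho(P)\to0$. If $P_*\in\Gamma_0$, then $\mathbf n(P_*)=\nu$.
\end{lem}

\paragraph{Proof.} Let $\KK$ be the set of limit values of $n$. It is compact and nonempty. Its elements satisfy $1-n_\nu\le Cn_E$ at $x_*$, so $\KK$ lies in an open hemisphere. Fix a blow-up $U$ centred at $P_*$ with $\theta_j=M_j=1$. Every element of $\KK$ is the limit of $n$ along an admissible sequence converging to the origin.

\emph{Step 1: Contact points.} Suppose that $P_*\in\Gamma_0$ and $\KK\ne\{\nu\}$. Then some $n\in\KK$ has $n_E>0$. So $\min_\KK(n_\nu+\lambda n_E)$ is at least $1$ for large $\lambda$, and tends to $-\infty$ as $\lambda\to-\infty$. Choose $\lambda$ so that it equals $R=1/2$, and set $e=\nu+\lambda E$. By Lemma \ref{l:lip}, $h_j=R-n_e$ satisfies \eqref{eq:att}.

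In the limit $e$ is constant and $e\cdot\nabla U\ge R|\nabla U|$. Where equality holds and $\nabla U\neq0$, we have $U_t\ge c|\nabla U|$. By Lemma \ref{l:att} there is such a point $(\bar x,\bar t)$ off the wall. Let $n_0$ be the normal there. The function
\[
(e-Rn_0)\cdot\nabla U\ \ge\ R\,(|\nabla U|-n_0\cdot\nabla U)\ \ge0
\]
solves the linearized equation near $(\bar x,\bar t)$ and vanishes at this point. By the strong maximum principle, $\nabla U$ is a positive multiple of $n_0$ near $\bar x$ at time $\bar t$.

The same argument applies at every interior point where $\nabla U(\cdot,\bar t)$ is a positive multiple of $n_0$. By connectedness, $U(\cdot,\bar t)$ and its gradient are constant on the hyperplane $n_0\cdot(x-\bar x)=0$, within the domain. Since $e\cdot n_0=1/2$, we have $n_0\ne\pm\nu$. So the hyperplane meets the wall, where $U=0$. This contradicts $U(\bar x,\bar t)>0$.

\emph{Step 2: Interior points.} Let $P_*\in\Gamma$, and let $e$ be any vector with $R=\min_\KK e\cdot n>0$. Now \eqref{eq:att} holds for $h_j=R-n_e$ because $v\ge cd^{3/2}$. We obtain a hyperplane as in Step 1, whose normal $n_0\in\KK$ minimizes $e\cdot n$.

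Along the normal line, $U(\cdot,\bar t)=g(n_0\cdot x)$ with $((g')^{p-1})'\ge(cg')^{1/m}$, that is, $((g')^\kappa)'\ge c$. So $g'$ does not vanish as we move in the direction $n_0$. Hence $\nabla U(\cdot,\bar t)=g'n_0$, with $(g')^\kappa\ge c\,n_0\cdot(x-\bar x)$, in the whole half-space $n_0\cdot(x-\bar x)>0$.

Let $(\bar x,\bar t)\to0$. We find a minimizer $n_1\in\KK$ such that $\nabla U(\cdot,0)$ is a positive multiple of $n_1$ in $\{n_1\cdot x>0\}$. Any two such half-spaces intersect, so $n_1$ does not depend on $e$. By continuity in $\lambda$, the vector $n_1$ then minimizes $(e+\lambda n_1)\cdot n$ on $\KK$ for every $\lambda\ge0$. Letting $\lambda\to\infty$ gives $\KK=\{n_1\}$. $\Box$

\medskip
By its definition as a limit, $\mathbf n$ is continuous. If $e\cdot\mathbf n(P_*)>0$, then $n_e\ge-M\rho$ near $P_*$ for some $M$. By the flow property, the time sections of $\Gamma$ are $C^1$ with normal $\mathbf n$. This proves part (ii) of Theorem \ref{t:local}.

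At a contact point $P_*$, the lemma and \eqref{eq:slidew} show that for every $\ve>0$ there is $M$ such that
\begin{equation}\label{eq:small}
V+1-n_\nu\le\ve+M\rho\qquad\text{near }P_*.
\end{equation}
For $\ve\le1$ this implies $V\le\ve n_\nu+M\rho$. Hence $(T_0(x')-T(x',d))/d\to\infty$ as $x\to x_*$.

\paragraph{Rigidity of slow limits.} Put $q=(n',V)\in\RR^{N+1}$. Let $g_0$ be defined by $g_0(0)=0$ and $(g_0'(\sigma))^\kappa=a\sigma_+/m$. Then $g_0(d+t)$ is the planar front of unit speed, and its diffusivity is $a(d+t)_+$.

\begin{lem}\label{l:rig}
Consider a blow-up with centres on the wall and $\theta_j\to0$. Let $e\in\RR^{N+1}$ and $h>0$. Assume that $\limsup e\cdot q/\theta_j\le h$ along admissible sequences, and that $e\cdot q/\theta_j\to h$ along one whose limit has height $\hat d$ and time $\hat t$.

Then $(\hat d,\hat t)\in\overline{\{U>0\}}$, and $e\cdot q/\theta_j\to h$ in $\{U>0,\ t<\hat t\}$. If $e\cdot q=V$ and $h=1$, there is $\hat t_0\in[\hat t,\hat t+\hat d]$ such that
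\[
U(d,t)=g_0(d+t-\hat t_0)\qquad\text{for }t\le\hat t.
\]
\end{lem}

\paragraph{Proof.} By \eqref{eq:lip}, Lemma \ref{l:att} applies to
\[
h_j=e\cdot q/\theta_j-h+\theta_j^{-1/2}(1-n_\nu),
\]
and the last term tends to zero along admissible sequences.

Freezing the fields $\partial_{x_i'}$ at $x_j$ changes $|\nabla U_j|\,e\cdot q/\theta_j$ by $O(\ell_j/\theta_j)$. It produces locally bounded solutions to the linearized equations. At interior points of $\{\DD_U>0\}$, these converge to a solution $\phi$ with $\phi\le hU_d$ and $\phi\le CU_t$. By Lemma \ref{l:att}, $\phi=hU_d$ at points whose height and time $(\bar d,\bar t)$ are arbitrarily close to $(\hat d,\hat t)$.

By the strong maximum principle, the equality spreads sideways and backwards in time. It implies $U_t\ge cU_d$, so $\DD_U$ stays positive as long as $U_d$ does. Off the wall, $\{U_d>0\}=\{U>0\}$ by convexity, and this set is monotone in $d$ and $t$. Hence the equality holds in all of $\{U>0,\ t\le\bar t\}$. This proves the first assertion.

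In the special case, $U_t=U_d$ for $t\le\bar t$. So $U$ is a function of $d+t$ there, which vanishes for $d+t\le\bar t$ by the boundary condition. Integrating the equation gives $U=g_0(d+t-\hat t_0)$ with $\bar t\le\hat t_0<\bar t+\bar d$. The number $\hat t_0$ does not depend on $(\bar d,\bar t)$, and we let this point tend to $(\hat d,\hat t)$. $\Box$

\section{The double logarithmic law}\label{s:law}

Throughout this section $u$ slides at a contact point $P_*$. We prove upper and lower bounds for $V$ whose constants depend on how well the direction of the contact line is known. A first application of these bounds shows that the contact line is $C^1$. A second application gives the sharp constant.

Information on the direction is expressed by the inequality
\begin{equation}\label{eq:dir}
|n'+\alpha V|\le\lambda V+M(\rho+d)\qquad\text{near }P_*,\text{ in a wedge }\{d\le c_1(T_0(x')-t)\},
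\end{equation}
where $\alpha\in\RR^N$ and $\lambda,M,c_1>0$. This always holds for some $\alpha$ and some $\lambda<|\alpha|$. Indeed, near $P_*$ we have $|n'|\le Cv$ and $E_*\cdot n'\ge v/2-C(\rho+d)$, where $E_*=E(x_*)$. Thus
\[
|n'-kE_*v|^2\le(k^2|E_*|^2-k+C^2)v^2+2kCv(\rho+d),
\]
and we may take $\alpha=-kE_*$ with $k>C^2$.

\subsection{The upper bound}

\begin{lem}\label{l:up}
Assume \eqref{eq:dir} with $\lambda<|\alpha|$, and let $\Lambda>K/(|\alpha|-\lambda)$. For all small $r$ and all $P_0\in\Gamma_0$ near $P_*$,
\[
V+1-n_\nu\le\Lambda\vt(r)+r^{-1/2}\rho\qquad\text{in }\BB_r(P_0).
\]
\end{lem}

\paragraph{Proof.} Denote by $H(\theta,r)$ the inequality $V+1-n_\nu\le\theta+r^{-1/2}\rho$ in $\BB_r(P_0)$.

\smallskip\noindent CLAIM: There is $\theta_0>0$ such that, if $\theta\le\theta_0$, $r\le e^{-1/\theta^3}$ and $|P_0-P_*|\le\theta_0$, then $H(\theta,r)$ implies $H(\theta',r')$, where
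\[
\theta'=\theta-e^{-\Lambda/\theta},\qquad r'=re^{-1/\theta^2}.
\]

\emph{Step 1: The claim implies the lemma.} We may take $\theta_0$ small. By \eqref{eq:small}, $H(\theta_0,r_0)$ holds for some $r_0\le e^{-1/\theta_0^3}$ and all $P_0$ near $P_*$. The condition $r\le e^{-1/\theta^3}$ is preserved, so we can iterate. The resulting sequences tend to zero and satisfy
\[
e^{\Lambda/\theta_{k+1}}-e^{\Lambda/\theta_k}\sim\Lambda\theta_k^{-2}=\Lambda\ln(r_k/r_{k+1}).
\]
Summing gives $\theta_k\sim\Lambda\vt(r_k)\sim\Lambda\vt(r_{k+1})$. Applying this with a slightly smaller $\Lambda$ proves the lemma.

\emph{Step 2: The barrier.} Suppose that the claim fails along a sequence with $\theta\to0$ and $P_0\to P_*$. We omit the index, translate so that $P_0=0$, and put $M=r^{-1/2}$. Let $P'\in\BB_{r'}$ be a point where $H(\theta',r')$ fails.

Fix $\lambda'\in(\lambda,|\alpha|)$ and $\ve\in(0,1/2)$ such that $\chi=1/(|\alpha|-\lambda')$ satisfies $(1+\ve)\chi K<\Lambda$. Set $r_1=r'/\theta^2$ and $\langle P\rangle=(|P|^2+r_1^2)^{1/2}$, and define
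\[
\tau=t-\alpha\cdot x'-\lambda'\big(|x'|^2+\theta d^2+r_1^2\big)^{1/2},\qquad se^{i\omega}=\chi\tau+\frac{id}{\sqrt{p-1}},\qquad b=\frac{(1+\ve)\chi K}{\pi\theta},
\]
with $0\le\omega\le\pi$. For a small constant $\delta>0$, chosen in Step 4, let
\[
\phi=e^{-b\omega}\Big(\frac{r_1}{\langle P\rangle}\Big)^\delta,\qquad f=\theta^2\Big[\phi-\Big(\frac{r_1}{\theta^3r}\Big)^\delta\Big],\qquad Q=G\,(V+1-n_\nu-\theta+f-2M\rho).
\]
In $\BB_{r'}$ we have $f\ge e^{-\Lambda/\theta}$, so $Q(P')>0$. By $H(\theta,r)$, every point of $\BB_r$ with $Q>0$ satisfies
\[
M\rho<f\le\theta^2,\qquad\langle P\rangle<\theta^3r,\qquad V+1-n_\nu=\theta+O(\theta^2).
\]
By \eqref{eq:lip}, $V\sim\theta$ and $n\to\nu$ at such points. Also $Q<0$ near the wall points of $\GG$. Hence $Q$ attains a positive maximum over $\BB_r$ at an interior point $P=(x',d,t)$.

\emph{Step 3: The solution near the maximum point.} Let $\ell=d+\theta\langle P\rangle$. We blow up with parameters $\ell,\theta,M$, once at $0$ and once at $(x',0,T_0(x'))$. In the first blow-up, $P'$ is admissible and converges to the origin. In the second, $P$ is admissible and converges to some $(\hat d,\hat t)$. By Lemma \ref{l:rig}, the two limits are
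\[
g_0(d+t)\quad\text{for }t\le0,\qquad\qquad g_0(d+t-\hat t_0)\quad\text{for }t\le\hat t,
\]
with $\hat t\le\hat t_0\le\hat t+\hat d$. We show that
\begin{equation}\label{eq:shift}
\hat t_0\le\hat t_1:=\lim\frac\theta\ell\big(\alpha\cdot x'+\lambda|x'|-T_0(x')\big).
\end{equation}
For a large fixed $k$, consider the segment which starts at $(0,(k+1)\ell,-k\ell/\theta)$ and has increment $(x',0,\alpha\cdot x'+\lambda|x'|)$. Since $|x'|\le\ell/\theta$, it lies in the wedge of \eqref{eq:dir}. Along it, $w+dG\le C\theta^{1/\gamma}\ell^{1+1/\kappa}$, by Lemma \ref{l:comp} with centres on $\Gamma_0$ between the two above. By \eqref{eq:dir}, the rescaled value of $w$ decreases along the segment by at most $C|x'|\to0$. Thus $g_0(1+\hat t_1-\hat t_0)\ge g_0(1)$, which is \eqref{eq:shift}.

Put $\hat\tau=\lim\theta\tau/\ell$ and $\hat y=\lim\theta(|x'|^2+r_1^2)^{1/2}/\ell$. Then \eqref{eq:shift} gives
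\[
\hat\tau\le\hat t-\hat t_0-(\lambda'-\lambda)\hat y\le-(\lambda'-\lambda)\hat y.
\]
The definition of $\ell$ gives $1\le\hat d+C(|\hat\tau|+\hat y)$. Consequently
\begin{equation}\label{eq:geom}
\hat\tau\le0,\qquad\hat d+|\hat\tau|\ge c,\qquad\frac{\DD(P)}{\theta\ell}\to a(\hat d+\hat t-\hat t_0)\ge a(\hat d+\hat\tau),
\end{equation}
where $c>0$ depends only on $\alpha,\lambda,\lambda'$.

\emph{Step 4: Contradiction.} With $\Pi=\chi/(\sqrt{p-1}\,s^2)$, we have
\[
\omega_t=-\Pi d,\qquad\nabla\omega=\Pi(\tau\nu-d\nabla\tau),\qquad|D^2\omega|\le C\theta^{-1/2}s^{-2}.
\]
Since $\chi|\nabla'\tau|\ge1$, $\partial_d\tau\to0$ and $n\to\nu$, we get $s^2A\nabla\omega\cdot\nabla\omega\ge1-o(1)$ at $P$. Moreover $b/s^2=(1+\ve)\Pi/(a\theta)$. We insert these facts and \eqref{eq:geom} into
\[
\LL\phi/\phi=\LL\ln\phi-\DD A\nabla\ln\phi\cdot\nabla\ln\phi.
\]
The result is
\[
\frac{\LL\phi}\phi\le b\,\Pi\ell\Big[\hat d+mp\,\hat\tau-(1+\ve)(\hat d+\hat\tau)+o(1)\Big]+\frac{C\delta}{\langle P\rangle}.
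\]
As $mp>2$, the bracket is at most $-\ve(\hat d+|\hat\tau|)+o(1)\le-c$. Also $b\Pi\ell\ge c/\langle P\rangle$, because $s\le C\langle P\rangle$ and $\ell\ge\theta\langle P\rangle$. These constants do not depend on $\delta$. So for small $\delta$ we have $\LL f\le-c\theta^2\phi\,b\Pi\ell$.

Now use \eqref{eq:star} with $R=1-\theta+f$ and $Y=-\nu$. The term $\DD|\nabla f|^2\le C\theta^4\phi\,b\Pi\ell$ is absorbed, and the other terms are $O(M)$. Since $f(P)>0$, we conclude that
\[
Cr^{-1/2}\ge c\,\theta^2\phi/\langle P\rangle\ge c\,\theta^2e^{-\delta/\theta^2}/r.
\]
This contradicts $r\le e^{-1/\theta^3}$. $\Box$

\medskip
In particular, with no hypothesis beyond \eqref{eq:slide},
\begin{equation}\label{eq:up}
v\le C\big(\vt(r)+r^{-1/2}\rho\big)\qquad\text{in }\BB_r(P_0),
\end{equation}
for small $r$ and $P_0\in\Gamma_0$ near $P_*$.

\subsection{The lower bound}

\begin{lem}\label{l:low}
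Suppose that $|\nabla'T_0|\le1/\chi$ a.e. near $x_*$. Let $0<\Lambda<\chi K$ and $k>0$. Then
\[
v\ge\Lambda\,\vt\big(\dist(P,\Gamma_0)\big)\qquad\text{near }P_*,\text{ in }\{t\le T_0(x')+kd\}.
\]
\end{lem}

\paragraph{Proof.} \emph{Step 1: Coordinates.} Let $\widetilde T(\cdot,d)$ be the mollification of $T_0$ at scale $\ve d$. Then $|\nabla'\widetilde T|\le1/\chi$, $|\partial_d\widetilde T|\le C\ve$ and $|D^2\widetilde T|\le C_\ve/d$. Define
\[
se^{i\omega}=\chi(t-\widetilde T)+\frac{id}{\sqrt{p-1}},\qquad\mathcal O=\{|x'-x_*'|\le r_1,\ s\le s_0,\ \omega\ge\omega_0\}.
\]
The radius $s$ is comparable to $\dist(P,\Gamma_0)$. If $r_1$, $s_0$ and $|n-\nu|$ are small, then $s^2A\nabla\omega\cdot\nabla\omega\le1+C\ve$ in $\mathcal O$. Fix $\ve$, $r_1$ and $\omega_0<\pi/12$ so small that $t\le T_0+kd$ implies $\omega\ge\omega_0$, and that
\begin{equation}\label{eq:B}
(1+C\ve)\,\pi b_0\Lambda/K<\chi,\qquad\text{where }b_0=\frac1{\pi-3\omega_0}.
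\end{equation}
Below, $\vt=\vt(s)$, and $o(1)$ refers to $s_0\to0$. We claim that
\begin{equation}\label{eq:Dup}
\DD\le a\,(v+o(1)\vt)\,d\qquad\text{in }\mathcal O.
\end{equation}
Indeed, take a sequence of points of $\mathcal O$ with $s\to0$. Blow up at $(x',0,\min\{t,T_0(x')\})$ with $\ell=d$, $\theta=\vt$ and $M=s^{-1/2}$, as \eqref{eq:up} allows. The points converge to height $1$ and time $0$, where \eqref{eq:AB} applies.

\emph{Step 2: The barrier.} Let $L=\ln(1/s)$, $b=b_0\ln L=b_0/\vt$ and $\delta=b_0\omega_0/2$. Put
\[
\Theta(s)=\frac\Lambda{(\ln L+C_2)(1-L^{-\delta})},\qquad Z=e^{-b(\omega-\omega_0)},\qquad F=\Theta\,(1-Z).
\]
Uniformly in $C_2\ge0$, the function $\sigma=s\Theta'/\Theta$ satisfies
\[
\delta L^{-1-\delta}\le\sigma\le L^{-1},\qquad s^2|\Theta''|\le C\sigma\Theta,\qquad\Theta(s)\le\Theta(s_0)\le2\Theta(s)\ln L.
\]
Let $0\le\psi(x')\le1$ be smooth, equal to $0$ near $x_*'$ and to $1$ for $|x'-x_*'|=r_1$. With $\ve_1=C_1\Theta(s_0)$, set
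\[
Q=G\,\big(\ve_1(1-n_\nu)+F-\Theta(s_0)\psi-v\big).
\]
We will choose $C_1\ge2$ large, then $s_0$ small, and finally $C_2$ large. By \eqref{eq:lip}, wherever $Q>0$ we have
\begin{equation}\label{eq:pos}
(1-C\ve_1)\,v<F-\Theta(s_0)\psi\le(\Lambda+o(1))\,\vt.
\end{equation}
Hence $Q\le0$ for $\omega=\omega_0$ and for $|x'-x_*'|=r_1$. On $\mathcal O\cap\{s=s_0\}$ the support of $w$ stays away from the wall, since $T$ is continuous. There $v$ has a positive lower bound by Lemma \ref{l:lip}, and we take $C_2$ so large that $Q\le0$. The rest of $\partial\mathcal O$ is dry wall. So a positive maximum of $Q$ over $\mathcal O$ would be interior.

\emph{Step 3: No interior maximum.} At such a point, \eqref{eq:Dup} and \eqref{eq:pos} give $|V|\le C\vt$, $n=\nu+o(1)$ and $\DD\le a(\Lambda+o(1))\vt d$. Using $|D^2\widetilde T|\le C/d$, we compute
\[
s\LL\Theta=\sigma\Theta\,(\chi\cos\omega+o(1)),\qquad s\LL\ln Z=\chi b\sin\omega+O(1),
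\]
\[
s\,\DD A\nabla\ln Z\cdot\nabla\ln Z\le\big((1+C\ve)\pi b_0\Lambda/K+o(1)\big)\,b\sin\omega.
\]
The mixed term $\DD A\nabla\Theta\cdot\nabla Z$ is $O(\Theta Z/s)$. By \eqref{eq:B},
\[
\frac s\Theta\,\LL F\le\sigma(1-Z)(\chi\cos\omega+o(1))-(c\,b\sin\omega-C)Z.
\]
There are three ranges of $\omega$.
\begin{itemize}
\item For $\omega\le3\pi/4$ we have $Z\ge L^{-1}\ge\sigma$, so the second term dominates.
\item For $3\pi/4\le\omega\le\pi-\omega_0$ both terms are negative.
\item For $\omega\ge\pi-\omega_0$ we have $bZ\le bL^{-1-2\delta}=o(\sigma)$, so the first term dominates.
\end{itemize}
In all cases $\LL F\le-c\,\Theta(\sigma+bZ)/s$, with $c$ independent of $C_1$ and $C_2$.

Apply \eqref{eq:star} with $R=\ve_1+F-\Theta(s_0)\psi\ge\ve_1/2$ and $Y=-\ve_1\nu$. Since $|\nabla F|\le C\Theta(\sigma+bZ)/s$ and $\DD\le C\vt s$,
\[
\DD|\nabla F|^2/R\le(C/C_1)\,\Theta(\sigma+bZ)/s.
\]
This is absorbed for large $C_1$. The remaining terms are at most $C\ve_1\le CC_1\Theta\ln L=o(\sigma\Theta/s)$. So \eqref{eq:star} fails, and $Q\le0$ in $\mathcal O$.

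Therefore $v\ge F$ near $P_*$. After decreasing $\omega_0$ at the outset, we may assume $\omega\ge2\omega_0$ in the region of the statement, where then $F\sim\Lambda\vt$. Since $\Lambda<\chi K$ was arbitrary, the lemma follows. $\Box$

\subsection{The contact line}

\begin{lem}\label{l:line}
There are $\alpha\in\RR^N$ and $c_1>0$ with the following property. For every $\lambda>0$ there is $M$ such that
\[
|n'+\alpha V|\le\lambda V+M\rho\qquad\text{near }P_*,\text{ in }\{d\le c_1(T_0(x')-t)\}.
\]
\end{lem}

\paragraph{Proof.} \emph{Step 1: One direction along a sequence of scales.} For $e\in\RR^{N+1}$ with $|e|\le1$, let
\[
h(e,r)=\sup_{\BB_r(P_*)}\big(e\cdot q-r^{-2/3}\rho\big)_+.
\]
By \eqref{eq:lip} and \eqref{eq:up}, only points with $|q|+r^{-2/3}\rho\le C\vt(r)$ contribute. So the functions $h(\cdot,r)/\vt(r)$ are uniformly bounded and uniformly Lipschitz. Moreover $h(e,r)$ is nondecreasing in $r$.

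Choose $r_j\to0$ realizing the upper limit of $\vt(r)^{-1}\int_{|e|\le1}h(e,r)\,de$. Put $\theta_j=\vt(r_j)$ and $\bar r_j=r_j/\theta_j^3$. Since $\vt(\bar r_j)\sim\theta_j$, monotonicity and maximality force $h(e,r_j)/\theta_j$ and $h(e,\bar r_j)/\theta_j$ to have the same limit $h(e)$ along a subsequence.

Blow up at $P_*$ with $\ell_j=r_j/\theta_j$ and $M_j=\bar r_j^{-2/3}$. Whenever $h(e)>0$, Lemma \ref{l:rig} applies with $h=h(e)$ and $(\hat d,\hat t)=0$. This is the case for $e_0=(0,1)$, by Lemma \ref{l:low} applied at points with very small $\rho$ near $\Gamma$. So $0\in\overline{\{U>0\}}$. Since $U_t\le CU_d$, there is a point with $t<0$ and $U>0$. Let $(q_*',V_*)$ be the limit of $q/\theta_j$ at this point. Then
\[
e\cdot(q_*',V_*)=h(e)\qquad\text{whenever }h(e)>0.
\]
In particular $V_*>0$, and $h(e)=0$ for all $e$ orthogonal to $(q_*',V_*)$. With $\alpha=-q_*'/V_*$, this says that
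\begin{equation}\label{eq:onescale}
|n'+\alpha V|\le o(\theta_j)+Cr_j^{-2/3}\rho\qquad\text{in }\BB_{r_j}(P_*).
\end{equation}

\emph{Step 2: Propagation to all smaller scales.} Write $r=r_j$ and $\theta=\theta_j$. For $P_1=(x_1,t_1)\in\Gamma_0\cap\BB_{r/2}(P_*)$, let
\[
\zeta=t-t_1+\sigma_0|P-P_1|.
\]
Since $T_0$ is Lipschitz, we can fix $\sigma_0<1$ and $c_2>0$ such that $\zeta\ge4c_2|P-P_1|$ on the wet wall. For a unit vector $\xi\in\RR^N$ and a small $\ve>0$, consider in $\BB_{r/2}(P_1)$ the function
\[
Q=G\,\Big(\xi\cdot(n'+\alpha V)-\lambda v+1-n_\nu-\ve\theta\,\frac\zeta r-r^{-3/4}\rho\Big).
\]
By \eqref{eq:onescale}, \eqref{eq:lip} and \eqref{eq:up}, uniformly in $\xi$ and $P_1$,
\begin{equation}\label{eq:Qline}
Q/G\le o(\theta)-\lambda v-\ve\theta\zeta/r.
\end{equation}

We check that $Q\le0$ on the boundary for large $j$. At wall points of $\GG$, $Q/G=-\ve\theta\zeta/r\le0$. On the part of the sphere $|P-P_1|=r/2$ where $\zeta\ge c_2r$, it follows from \eqref{eq:Qline}. The rest of the sphere is at distance at least $cr$ from the wet wall. There $v\ge c\theta$ by Lemma \ref{l:low}, so $Q\le0$ if $\ve$ is small compared with $\lambda$.

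Suppose that $Q$ has a positive interior maximum for infinitely many $j$. At the maximum, $v\le C\theta$ by \eqref{eq:Qline}. Also $\DD\le C\theta|P-P_1|$, by Lemma \ref{l:comp} with centre $P_1$, $\ell=|P-P_1|$ and $M=r^{-1/2}$. Hence $\LL\zeta\ge1-\sigma_0-C\theta$, and \eqref{eq:star} gives
\[
0\le-c\,\ve\theta/r+C\theta^3/r+C\theta r^{-3/4}.
\]
This is false for large $j$. So $Q\le0$ for one fixed large $j$ and for all $\xi$ and $P_1$.

Finally, let $P=(x',d,t)$ be near $P_*$ with $d\le c_1(T_0(x')-t)$, where $\sigma_0^2(1+c_1^2)=1$. The choice $P_1=(x',0,T_0(x'))$ gives $\zeta(P)\le0$. Then $Q(P)\le0$ for all $\xi$ gives the stated inequality. $\Box$

\subsection{Proofs of the main theorems}

\paragraph{Proof of Theorem \ref{t:local}.} Part (ii) was proved in Section \ref{s:blow}, and the continuity of $T$ in Section \ref{s:two}.

By the remark after \eqref{eq:small}, near $P_*$ the set $\Gamma$ lies in the interior of the wedge of Lemma \ref{l:line}. For every $\lambda>0$, the flow property then gives $|\nabla'T-\alpha|\le\lambda$ a.e. near $x_*$. Thus $T_0$ is strictly differentiable at $x_*$, with gradient $\alpha$. The same holds at all nearby contact points, so $T_0\in C^1$. By \eqref{eq:slide}, $T$ decreases at least at unit rate along the flow of $E$, and so does $T_0$. Hence $\alpha\ne0$, and (i) is proved.

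We now apply Lemma \ref{l:up} with arbitrarily small $\lambda$, and Lemma \ref{l:low} with $\chi$ arbitrarily close to $1/|\alpha|$. Let $P\in\Gamma$ tend to $P_*$, and let $s=\dist(P,\Gamma_0)$. Approach $P$ by points with $\rho\to0$. Every limit value $V_P$ of $V$ satisfies
\[
V_P\sim\frac K{|\alpha|}\,\vt(s),\qquad|\mathbf n'(P)+\alpha V_P|=o(V_P).
\]
Therefore $\beta\sim|\mathbf n'(P)|\sim K\vt(s)$.

With $\Lambda_\pm=K/|\alpha|\pm o(1)$, the same two lemmas give
\[
\Lambda_-\vt(s)\,n_\nu-M\rho\le V\le\Lambda_+\vt(s)\,n_\nu+M\rho
\]
near $P$, for some $M=M(s)$. By the flow property,
\[
-\partial_dT=(1+o(1))\,\frac{|\alpha|}{K\vt(s)}\qquad\text{a.e.}
\]
Since $s\ge d$, integration gives $s\le d+T_0-T\le Cd/\vt(d)$. Hence $\vt(s)\sim\vt(d)$, which gives the law for $\beta$. Integrating $\partial_dT$ once more gives the law for $T_0-T$. $\Box$

\paragraph{Proof of Theorem \ref{t:wave}.} A finite wave satisfies $tu_t=-c_*\partial_yu-u/\gamma$ and $\partial_yu\le0$. So it is a front solution in every ball, and it slides everywhere with $E=-Ce_y$. Its arrival time is $T=\exp((y-S(z))/c_*)$. Since $S$ is bounded, there are contact points above every point of $\partial D$.

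At points of $\Gamma$, Lemma \ref{l:lip} and \eqref{eq:slidew} give $E\cdot\mathbf n\ge cd^{3/2}>0$. Together with Lemma \ref{l:tang}, this shows that $S\in C^1(D)$. The other assertions follow from Theorem \ref{t:local}, because
\[
S-S_0=c_*\ln(T_0/T),\qquad|\nabla_{\partial\Omega}T_0|=\frac{T_0}{c_*}\sqrt{1+|\nabla S_0|^2}.
\]
The convergence is uniform because $\partial D$ is compact. $\Box$

\section{Comments and open problems}\label{s:comm}

\paragraph{The apparent angle.} The convergence is extremely slow: $\ln\ln(1/d)$ is about $2.6$ for $d=10^{-6}$ and about $3.3$ for $d=10^{-12}$. Over any practical range of scales, a computed front may therefore seem to have a fixed positive contact angle. We have not determined the next term in the expansion of $1/\beta$, nor whether the contact line is more regular than $C^1$.

\paragraph{General solutions.} Lemma \ref{l:lip} holds for all front solutions, but the later arguments use \eqref{eq:slide}. We have not verified this condition for arbitrary compactly supported data. Some restriction is necessary in Theorem \ref{t:local}, since $T_0$ has a minimum at the point where a front first touches the wall. We expect that, in a tube, \eqref{eq:slide} holds at all contact points for large times.

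\paragraph{Doubly nonlinear diffusion.} The constants \eqref{eq:const} make sense whenever $m(p-1)>1$, and we expect the same law in that whole range. Our proof needs the form \eqref{eq:dual} of the equation, which is available when $m=1$ or $p=2$.

\bigskip
\noindent 2020 \textit{Mathematics Subject Classification.} 35R35, 35K65, 35K92, 35C07.

\noindent\textit{Keywords and phrases.} Free boundaries, Tangential contact, Travelling waves in tubes, $p$-Laplacian diffusion, Porous Medium Equation.

\begin{thebibliography}{99}\small
\bibitem{AB} D.G. Aronson, Ph. B\'enilan, \emph{R\'egularit\'e des solutions de l'\'equation des milieux poreux dans $\RR^N$}, C. R. Acad. Sci. Paris 288 (1979), 103--105.
\bibitem{AGQ} A. Audrito, A. G\'arriz, F. Quir\'os, \emph{Convergence in relative error for the porous medium equation in a tube}, Ann. Mat. Pura Appl. 203 (2024), 149--171.
\bibitem{AV} A. Audrito, J.L. V\'azquez, \emph{Travelling wave behaviour arising in nonlinear diffusion problems posed in tubular domains}, J. Differential Equations 269 (2020), 2664--2696; arXiv:1901.03537.
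\bibitem{BKW} M. Bowen, J.R. King, T.P. Witelski, \emph{Cauchy--Dirichlet problems for the porous medium equation}, Discrete Contin. Dyn. Syst. 43 (2023), 1143--1174.
\bibitem{Ca} L.A. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. Part I}, Rev. Mat. Iberoamericana 3 (1987), 139--162.
\bibitem{CVW} L.A. Caffarelli, J.L. V\'azquez, N.I. Wolanski, \emph{Lipschitz continuity of solutions and interfaces of the $N$-dimensional porous medium equation}, Indiana Univ. Math. J. 36 (1987), 373--401.
\bibitem{CW} L.A. Caffarelli, N.I. Wolanski, \emph{$C^{1,\alpha}$ regularity of the free boundary for the $N$-dimensional porous media equation}, Comm. Pure Appl. Math. 43 (1990), 885--902.
\bibitem{DK} B.E.J. Dahlberg, C.E. Kenig, \emph{Non-negative solutions of the porous medium equation}, Comm. Partial Differential Equations 9 (1984), 409--437.
\bibitem{DB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.
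\bibitem{GG} B.H. Gilding, J. Goncerzewicz, \emph{The porous media equation in an infinite cylinder, between two infinite parallel plates, and like spatial domains}, Interfaces Free Bound. 18 (2016), 45--73.
\bibitem{HV} J. Hulshof, J.L. V\'azquez, \emph{The dipole solution for the porous medium equation in several space dimensions}, Ann. Scuola Norm. Sup. Pisa 20 (1993), 193--217.
\bibitem{In} E. Indrei, \emph{Boundary regularity and nontransversal intersection for the fully nonlinear obstacle problem}, Comm. Pure Appl. Math. 72 (2019), 1459--1473.
\bibitem{JRX} T. Jin, X. Ros-Oton, J. Xiong, \emph{Optimal regularity and fine asymptotics for the porous medium equation in bounded domains}, J. Reine Angew. Math. 809 (2024), 269--300.
\bibitem{KKS} A.L. Karakhanyan, C.E. Kenig, H. Shahgholian, \emph{The behavior of the free boundary near the fixed boundary for a minimization problem}, Calc. Var. Partial Differential Equations 28 (2007), 15--31.
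\bibitem{KKV} C. Kienzler, H. Koch, J.L. V\'azquez, \emph{Flatness implies smoothness for solutions of the porous medium equation}, Calc. Var. Partial Differential Equations 57 (2018), Art. 18.
\bibitem{L1} G.M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988), 1203--1219.
\bibitem{L2} G.M. Lieberman, \emph{Boundary and initial regularity for solutions of degenerate parabolic equations}, Nonlinear Anal. 20 (1993), 551--569.
\bibitem{LWZ} J. Liu, J. Wang, M. Zhou, \emph{Free boundary regularity for the porous medium equation}, arXiv:2610.25740.
\bibitem{PV} M.M. Porzio, V. Vespri, \emph{H\"older estimates for local solutions of some doubly nonlinear degenerate parabolic equations}, J. Differential Equations 103 (1993), 146--178.
\bibitem{Se} J. Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. 111 (1964), 247--302.
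\bibitem{SU} H. Shahgholian, N. Uraltseva, \emph{Regularity properties of a free boundary near contact points with the fixed boundary}, Duke Math. J. 116 (2003), 1--34.
\bibitem{V04} J.L. V\'azquez, \emph{The Dirichlet problem for the porous medium equation in bounded domains. Asymptotic behavior}, Monatsh. Math. 142 (2004), 81--111.
\bibitem{V07} J.L. V\'azquez, \emph{Porous medium flow in a tube: traveling waves and KPP behavior}, Commun. Contemp. Math. 9 (2007), 731--751.
\bibitem{Vbook} J.L. V\'azquez, \emph{The Porous Medium Equation. Mathematical Theory}, Oxford University Press, 2007.
\end{thebibliography}

\end{document}
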